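\documentclass{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{TheoremABC}{Theorem}
\renewcommand{\theTheoremABC}{\Alph{TheoremABC}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\YMH}{\mathcal{YMH}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An elementary proof of the convergence of the Yang--Mills--Higgs flow on gauged holomorphic maps}
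\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trautwein proved that the Yang--Mills--Higgs flow on holomorphic pairs over a closed Riemann surface converges in $W^{1,2}\times W^{2,2}$ at a polynomial rate, provided that the target is equivariantly convex, holomorphically aspherical and real analytic. We give a short, self-contained proof. In place of {\L}ojasiewicz--Simon theory we derive a gradient inequality with exponent $3/4$ directly from the integrality of Chern numbers. The argument does not use analyticity. It shows that the limit is smooth and that the flow converges in every $C^k$-norm at the rate $t^{-\epsilon}$ for every $\epsilon<1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The symplectic vortex equations \cite{CGS,Mundet} describe the zeros of a moment map on the space of gauged holomorphic maps. As in the work of Atiyah--Bott \cite{AB} on connections, one studies this space through the gradient flow of the norm square of the moment map. The basic analytic result is the convergence theorem of Trautwein \cite[Theorem A]{Tr}. We reprove it here in a stronger form (Theorem \ref{ThmA}). The new ingredient is an elementary proof of a gradient inequality (Theorem \ref{ThmB}).

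\medskip
\textbf{Setup.} Fix a compact Lie group $G$, an invariant inner product on its Lie algebra $\g$, and a principal $G$-bundle $P$ over a closed connected Riemann surface $\Sigma$ with a conformal metric. Let $G$ act on a K\"ahler manifold $(X,J,\omega)$ by holomorphic isometries, with infinitesimal action $L_x:\g\to T_xX$ and equivariant moment map $\mu:X\to\g$. Our sign convention is that $\langle\mu,\xi\rangle$ has gradient $JL\xi$. As in \cite{Tr}, the action is assumed to extend holomorphically to the complexification $G^c$. We write $D$ for the Levi-Civita connection of $X$.

\subsection{The main theorem}

A \emph{pair} $(A,u)$ consists of a smooth connection $A$ on $P$ and a smooth equivariant map $u:P\to X$, which we also view as a section of $P\times_GX$. Let $\cH(P,X)$ be the space of pairs with $\bar\partial_Au=0$. Put
\begin{gather*}
\Phi:=*F_A+\mu(u),\qquad \F(A,u):=\tfrac12\|\Phi\|_{L^2}^2,\\
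\YMH(A,u):=\tfrac12\left(\|F_A\|_{L^2}^2+\|d_Au\|_{L^2}^2+\|\mu(u)\|_{L^2}^2\right).
\end{gather*}
The two functionals have the same gradient along $\cH(P,X)$. Their negative gradient flow is\footnote{These are the signs of \cite[Section 3.1]{Tr}. The display in the introduction of that paper has the opposite signs.}
\begin{equation}\label{flow}
\partial_tA=*d_A\Phi,\qquad \partial_tu=-JL_u\Phi .
\end{equation}
A solution is a smooth path in $\cH(P,X)$ which satisfies (\ref{flow}). The hypotheses of \cite{Tr} are the following.

\begin{itemize}
\item[\textbf{(A)}] The metric of $X$ and the map $\mu$ are real analytic.
\item[\textbf{(B)}] Every holomorphic map $\mathbb{C}P^1\to X$ is constant.
\item[\textbf{(C)}] The map $\mu$ is proper, and there are a proper invariant smooth function $f:X\to[0,\infty)$ and a number $c_0>0$ such that
\[
D^2f(v,v)+D^2f(Jv,Jv)\ge0,\qquad df(x)JL_x\mu(x)\ge0
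\]
whenever $f(x)\ge c_0$ and $v\in T_xX$.
\end{itemize}

\begin{TheoremABC}[\textbf{Convergence}]\label{ThmA}
Assume \textbf{(C)}. Every $(A_0,u_0)\in\cH(P,X)$ is the initial value of a unique solution $(A,u):[0,\infty)\to\cH(P,X)$ of (\ref{flow}).

Assume also \textbf{(B)}. Then there is a smooth critical point $(A_\infty,u_\infty)\in\cH(P,X)$ with the following property. For all $k\ge0$ and $\epsilon\in(0,\frac12)$ there are $C,T>0$ such that, for $t>T$, the pointwise distance from $u(t)$ to $u_\infty$ is below the injectivity radius of $X$ along $u_\infty(P)$ and
\begin{equation}\label{rate}
\|A(t)-A_\infty\|_{C^k}+\|\exp_{u_\infty}^{-1}u(t)\|_{C^k}\le Ct^{-\epsilon}.
\end{equation}
\end{TheoremABC}

\begin{proof}
The first part is Theorem \ref{ThmExist}. The second is proved in Section \ref{SecConv}.
\end{proof}

Trautwein's theorem asserts (\ref{rate}) in $W^{1,2}\times W^{2,2}$ for some $\epsilon>0$, under all three hypotheses. It is contained in the case $k=2$.

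Long time existence was proved by Lin \cite{Lin} for compact $X$, and by Venugopalan \cite{Ven} for compact or linear $X$. Venugopalan also proved convergence along a sequence of times, up to gauge and bubbling. Trautwein starts from her results and applies the method of Simon \cite{Simon} in the form used by R\r{a}de \cite{Rade}. This involves a gauge slice, a Lyapunov--Schmidt reduction, the theorem of {\L}ojasiewicz on analytic functions \cite{Loj}, and parabolic estimates in fractional Sobolev spaces. Wilkin \cite{Wilkin} had extended R\r{a}de's method to Higgs bundles, where he obtained smooth convergence. Feehan--Maridakis \cite{FM} proved {\L}ojasiewicz--Simon inequalities for many other coupled energies. We know of no proof of Trautwein's theorem besides the original one.

The proof below uses none of these results, and it does not use Uhlenbeck compactness. Apart from textbook facts, it quotes short time existence for semilinear heat equations and removal of singularities for holomorphic curves. Both are stated where they are needed.

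\begin{Remark}[\textbf{On assumption (A)}]
It is asked in \cite{Tr} whether \textbf{(A)} can be dropped and whether the limit is smooth. Theorem \ref{ThmA} answers both questions in the affirmative. The body of \cite{Tr} also treats weak solutions with Sobolev initial data and applications to geometric invariant theory. We do not revisit these.
\end{Remark}

\begin{Remark}[\textbf{On the rate}]
No exponent $\epsilon>\frac12$ is possible in general. Let $U(1)$ act on $\mathbb{C}$ in the standard way with $\mu(0)=0$, let $P$ and $A_0$ be trivial, and let $u_0\ne0$ be constant. Then $\partial_tu=-\frac12|u|^2u$, so $|u(t)|=(t+|u_0|^{-2})^{-1/2}$.
\end{Remark}

\subsection{The gradient inequality}

The next result needs none of the three hypotheses, and the pairs in it need not be holomorphic.

\begin{TheoremABC}[\textbf{Gradient inequality}]\label{ThmB}
Let $K\subset X$ be compact and $G$-invariant, and let $M>0$ and $m\in\mathbb{R}$. There are $C,\rho>0$ such that
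\[
|\F(A,u)-m|^{3/4}\le C\,\|\grad\F(A,u)\|_{L^\infty}
\]
for all pairs with $u(P)\subset K$, $\|F_A\|_{L^\infty}\le M$ and $|\F(A,u)-m|\le\rho$.
\end{TheoremABC}

\begin{proof}
See Section \ref{SecLoj}.
\end{proof}

The idea is as follows. If the gradient has small size $\delta$, then $\Phi$ is almost parallel. It is therefore close to a section $\xi$ with values in a single adjoint orbit. Up to an error $O(\delta^2)$, the number $\langle\Phi,\xi\rangle_{L^2}$ lies in a finite set determined by Chern numbers and critical values of a component of $\mu$. We then make the same observation for the normalized remainder $(\Phi-\xi)/r$, where $r=\|\Phi-\xi\|_{L^\infty}$. This gives $r=O(\delta^2/r^2)$, which accounts for the exponent.

For linear actions in finite dimensions, the exponent $3/4$ is due to Neeman \cite[Theorem A.1]{Neeman} and Fisher \cite[Theorem 4.7]{Fisher}. Fisher's proof begins by conjugating the value of the moment map into a maximal torus. Our projection onto an adjoint orbit is a substitute for this step which can be carried out over all of $\Sigma$. Woodward \cite[Appendix A]{Woodward} proved a gradient inequality on finite dimensional Hamiltonian manifolds directly from the local normal form. Amdeberhan--H\`a \cite{AH} recently combined Fisher's theorem with a Lyapunov--Schmidt reduction to obtain the exponent $3/4$ for the Yang--Mills functional at the product connection on the two-torus. The use of Chern numbers of eigenbundles of the curvature goes back to \cite{AB}. The estimates in Sections \ref{SecFlow} and \ref{SecReg} follow standard patterns, due in particular to Donaldson \cite{Don} and Hamilton \cite{Ham}.

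\section{Preliminaries}

\subsection{Covariant derivatives}

We recall the standard calculus of pairs, see \cite{CGS,CGMS}. In a local trivialization of $P$ put
\[
w:=d_Au=du+L_uA,\qquad \nabla\xi:=d\xi+[A,\xi],\qquad \nabla v:=Dv+D_v(LA)
\]
for sections $\xi$ of $\ad(P)$ and $v$ of $u^*TX/G$. These connections are metric, and the second one commutes with $J$. We extend $\nabla$ to tensors on $\Sigma$ with values in either bundle, and write $d_A$ for the covariant exterior derivative. Every equivariant tensor $Q$ on $X$, such as $\mu$ or $L$, obeys the chain rule $\nabla(Q(u))=D_wQ$. The curvature of $\nabla$ is $[F_A,\cdot]$ on $\ad(P)$ and $R^X(w,w)+D(LF_A)$ on $u^*TX/G$. Moreover,
\begin{equation}\label{dw}
d_Aw=L_uF_A .
\end{equation}

A path of pairs is a pair over $[0,T)\times\Sigma$ with curvature $F_A+dt\wedge\dot A$ and derivative $w+\dot u\,dt$. Hence
\begin{equation}\label{variation}
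\partial_tF_A=d_A\dot A,\qquad \nabla_tw=\nabla\dot u+L_u\dot A,
\end{equation}
and $[\nabla_t,\nabla]$ equals $[\dot A,\cdot]$ on $\ad(P)$ and $R^X(\dot u,w)+D(L\dot A)$ on $u^*TX/G$. Let $\Delta:=d^*d$ and $\Box:=\nabla_t+\nabla^*\nabla$. For any time dependent section $\sigma$,
\begin{gather}
(\partial_t+\Delta)|\sigma|^2=2\langle\Box\sigma,\sigma\rangle-2|\nabla\sigma|^2,\label{bochner}\\
\Box\nabla\sigma=\nabla\Box\sigma+[\nabla_t,\nabla]\sigma+\nabla R\times\sigma+R\times\nabla\sigma.\label{commute}
\end{gather}
Here $R$ stands for the curvatures of $\Sigma$ and of the bundle containing $\sigma$, and $\times$ denotes a contraction.

\subsection{The Yang--Mills--Higgs functional}

From (\ref{variation}) and $d\mu=-L^*J$ one reads off the $L^2$-gradients
\begin{align*}
\grad\F&=\left(-*d_A\Phi,\ JL_u\Phi\right),\\
\grad\YMH&=\left(d_A^*F_A+L_u^*w,\ \nabla^*w+JL_u\mu(u)\right).
\end{align*}
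In terms of the infinitesimal gauge action $\cL\xi:=(-d_A\xi,L_u\xi)$ we have $|\grad\F|=|\cL\Phi|$ pointwise.

A pair is holomorphic if and only if $*w=-Jw$. In this case (\ref{dw}), the formula $d_A^*=-*d_A*$ and the chain rule give
\begin{equation}\label{kahler}
\nabla^*w=JL_u{*F_A},\qquad L_u^*w=-*d_A\mu(u).
\end{equation}
So the two gradients agree at every point of $\cH(P,X)$. In particular, both functionals are nonincreasing along (\ref{flow}).

\subsection{Fixed point sets}

The gradient inequality uses only the following fact about $X$.

\begin{Lemma}\label{LemmaFix}
Let $\beta\in\g$ and let $K\subset X$ be compact. There are a finite set $\Lambda\subset\mathbb{R}$ and a constant $C$ such that, for all $x\in K$ and all $\eta\in\g$ commuting with $\beta$,
\[
\dist\left(\langle\mu(x),\beta\rangle,\Lambda\right)\le C|L_x\beta|^2,\qquad
|\langle L_x\eta,L_x\beta\rangle|\le C|\eta|\,|L_x\beta|^2 .
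\]
\end{Lemma}

\begin{proof}
By compactness it suffices to work near one point $x_0$. The claim is trivial if $L_{x_0}\beta\ne0$. Otherwise the Killing field $L\beta$ is linear in normal coordinates on a small ball about $x_0$. Its zero set $Z$ in this ball is then a linear subspace, and $\dist(x,Z)\le C|L_x\beta|$. By Taylor's theorem, a smooth function which vanishes on $Z$ together with its differential is $O(|L_x\beta|^2)$ near $x_0$.

This applies to $\langle\mu-\mu(x_0),\beta\rangle$, whose gradient is $JL\beta$. It also applies to $\langle L\eta,L\beta\rangle$. Indeed, at a point of $Z$ the derivative of this function in the direction $v$ is
\[
\langle L\eta,D_vL\beta\rangle=-\langle D_{L\eta}L\beta,v\rangle=-\langle D_{L\beta}L\eta,v\rangle=0,
\]
because $L\beta$ is Killing and commutes with $L\eta$. The estimate is uniform in $\eta$ by linearity.
\end{proof}

\section{Convergence of the Yang--Mills--Higgs flow}

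\subsection{Existence of the flow}\label{SecFlow}

\begin{Theorem}[\textbf{Long time existence}]\label{ThmExist}
Assume \textbf{(C)}. For each initial value $(A_0,u_0)\in\cH(P,X)$, equation (\ref{flow}) has a unique solution on $[0,\infty)$.
\end{Theorem}

The proof is given after four lemmas. The first is Donaldson's reduction to a heat equation \cite{Don}, which was used for this flow in \cite{Lin}.

\begin{Lemma}\label{LemmaShort}
Equation (\ref{flow}) has a solution on a short time interval, and solutions are determined by their initial values.
\end{Lemma}

\begin{proof}
Embed $G\subset U(N)$ and $G^c\subset GL(N,\mathbb{C})$, and write $\dagger$ for the adjoint matrix. Complex gauge transformations preserve $\cH(P,X)$, and $\ii\xi$ acts infinitesimally by $(-*d_A\xi,JL_u\xi)$. Hence $g(t)(A_0,u_0)$ solves (\ref{flow}) if
\begin{equation}\label{gflow}
\dot gg^{-1}=-\ii\,\Phi\left(g(A_0,u_0)\right),\qquad g(0)=1 .
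\end{equation}
Every solution $(A,u)$ has this form: if $g$ solves the linear ODE $\dot gg^{-1}=-\ii\Phi(A,u)$ with $g(0)=1$, then $g^{-1}(A,u)$ is constant. So it suffices to treat (\ref{gflow}).

The expression $-\ii g^{-1}\Phi(g(A_0,u_0))g$ depends only on $h:=g^\dagger g$. It equals
\[
\Theta(h):=-\ii\left(*F_{A_0}+*\bar\partial_{A_0}(h^{-1}\partial_{A_0}h)+h^{-1/2}\mu(h^{1/2}u_0)h^{1/2}\right),
\]
and $h\Theta(h)$ is Hermitian. Thus (\ref{gflow}) reads $\dot g=g\Theta(h)$ and implies
\begin{equation}\label{hflow}
\dot h=2h\Theta(h),\qquad h(0)=1 .
\end{equation}
Conversely, let $h$ solve (\ref{hflow}), and define $g$ by the linear ODE $\dot g=g\Theta(h)$, $g(0)=1$. Then $g^\dagger g=h$, since both sides solve $\dot y=\Theta(h)^\dagger y+y\Theta(h)$. So the solutions of (\ref{gflow}) and (\ref{hflow}) correspond bijectively.

The right hand side of (\ref{hflow}) is tangent to $\exp(\ii\g)$, being a variation of $g^\dagger g$. Its second order part is $-\nabla_{A_0}^*\nabla_{A_0}h$. Writing $h=e^{\ii\tau}$ with $\tau\in\Omega^0(\Sigma,\ad(P))$ therefore turns (\ref{hflow}) into
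\[
\partial_t\tau+\nabla_{A_0}^*\nabla_{A_0}\tau=N(\tau,\nabla_{A_0}\tau)
\]
for a smooth fibre preserving map $N$. On a closed manifold, such a semilinear heat equation has a smooth short time solution for all smooth initial data, and smooth solutions are unique \cite[Chapter 15]{Taylor}.
\end{proof}

For the next three lemmas assume \textbf{(C)} and fix a solution on $[0,T)$, where $T\le\infty$. Constants may depend on the solution but not on $t$. The computation with $f$ below follows \cite{CGMS,Tr}.

\begin{Lemma}\label{LemmaC0}
The maps $u(t)$ take values in a fixed compact invariant set $K$. The sections $\Phi$ and $F_A$ are uniformly bounded, and $|w|\le Ce^{Ct}$.
\end{Lemma}

\begin{proof}
Let $e$ be a unit tangent vector of $\Sigma$ and put $v:=w(e)$. By (\ref{kahler}) we have $\dot u=-\nabla^*w-JL_u\mu(u)$, and so
\[
(\partial_t+\Delta)f(u)=-D^2f(v,v)-D^2f(Jv,Jv)-df(u)JL_u\mu(u).
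\]
This is nonpositive where $f(u)\ge c_0$. By the maximum principle, $u$ stays in the compact set $K:=\{f\le\max(c_0,\max f(u_0))\}$. Next, (\ref{variation}) gives
\begin{equation}\label{Phiheat}
\Box\Phi=-L_u^*L_u\Phi .
\end{equation}
Hence $(\partial_t+\Delta)|\Phi|^2\le0$, which bounds $\Phi$ and $*F_A=\Phi-\mu(u)$.

Now insert (\ref{flow}) into (\ref{variation}), and apply (\ref{commute}) to $\Phi$, using $\nabla{*F_A}=\nabla\Phi-d\mu(w)$. With the bounds just proved, this gives
\[
|\nabla_tw|+|\Box\nabla\Phi|\le C\left(1+|w|+|\nabla\Phi|\right).
\]
Put $y(t):=1+\max_\Sigma|w|^2+\max_\Sigma|\nabla\Phi|^2$. Then $\partial_t|w|^2\le Cy$ and $(\partial_t+\Delta)|\nabla\Phi|^2\le Cy$. The maximum principle yields $y(t)\le y(0)+C\int_0^ty$, and Gronwall's lemma finishes the proof.
\end{proof}

\begin{Lemma}\label{LemmaHigher}
If $w$ is bounded on $[0,T)\times\Sigma$, then so are $\nabla^k\Phi$ and $\nabla^kw$ for every $k$.
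\end{Lemma}

\begin{proof}
Let $S:=(\Phi,w)$. Write $\cP_k$ for any finite sum of terms
\[
Q(z,u)\left(\nabla^{j_1}S,\dots,\nabla^{j_p}S\right),\qquad p\ge0,\quad j_1+\dots+j_p\le k,
\]
where $Q$ is a fixed smooth equivariant tensor on $\Sigma\times X$. Then $\nabla\cP_k=\cP_{k+1}$ by the chain rule. All curvatures $R$ are of the form $\cP_0$, and $[\nabla_t,\nabla]=\cP_1$. By (\ref{variation}), (\ref{kahler}) and (\ref{dw}),
\[
\nabla_tw=-d_Ad_A^*w-L_ud_A^*F_A+\cP_0=-\left(d_Ad_A^*+d_A^*d_A\right)w+\cP_0 .
\]
The Weitzenb\"ock formula and (\ref{Phiheat}) now show that $\Box S=\cP_0$. By induction with (\ref{commute}), $\Box\nabla^kS=\cP_k$ for all $k$.

Let $k\ge1$ and suppose that $S,\dots,\nabla^{k-1}S$ are bounded. Each term of $\cP_k$ contains at most one factor $\nabla^kS$. So by (\ref{bochner}) the functions $y_j:=|\nabla^jS|^2$ satisfy
\[
(\partial_t+\Delta)y_k\le C_1(1+y_k),\qquad(\partial_t+\Delta)y_{k-1}\le-2y_k+C
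\]
with $C_1>0$. For $y:=y_k+C_1y_{k-1}$ this gives $(\partial_t+\Delta)y\le-C_1y+C$. By the maximum principle, $y$ is bounded.
\end{proof}

Let $V:=(\dot A,\dot u)=-\grad\F$ be the velocity of the flow, and define the gauge invariant norms
\[
\|V\|_k:=\sum_{j\le k}\|\nabla^jV\|_{L^\infty}.
\]
Under the hypothesis of Lemma \ref{LemmaHigher}, each of them is bounded in $t$. We measure ordinary $C^k$-norms using the connection $A_0$ and a fixed embedding of $P\times_GX$ into a Euclidean space.

\begin{Lemma}\label{LemmaLimit}
Suppose that $w$ is bounded and that $\int_0^T\|V\|_k\,dt<\infty$ for all $k$. Then $(A(t),u(t))$ converges smoothly to some $(A_T,u_T)\in\cH(P,X)$ as $t\to T$, and
\[
\|A(t)-A_T\|_{C^k}+\|u(t)-u_T\|_{C^k}\le C_k\int_t^T\|V\|_k\,ds .
\]
\end{Lemma}

\begin{proof}
Suppose $A-A_0$ is bounded in $C^{k-1}$; for $k=0$ this is no condition. Then $\|\dot A\|_{C^k}\le C\|V\|_k$, so $A-A_0$ is bounded in $C^k$. By induction, both statements hold for all $k$.

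Suppose next that $u$ is bounded in $C^k$, which is true for $k=0$. In local coordinates, the coefficients of $\nabla$ are then bounded in $C^{k-1}$ if $k\ge1$. By Lemma \ref{LemmaHigher}, $w$ is bounded in $C^k$. Since $du=w-L_uA$, it follows that $u$ is bounded in $C^{k+1}$. So $u$ is bounded in every $C^k$, and hence $\|\dot u\|_{C^k}\le C\|V\|_k$. Now integrate in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExist}]
Let $[0,T)$ be the maximal existence interval, and suppose $T<\infty$. Then $w$ is bounded by Lemma \ref{LemmaC0}. By Lemmas \ref{LemmaHigher} and \ref{LemmaLimit}, the solution has a smooth limit at time $T$. Lemma \ref{LemmaShort} continues it beyond $T$, a contradiction.
\end{proof}

\subsection{{\L}ojasiewicz gradient inequality}\label{SecLoj}

In this section $(A_n,u_n)$ is a sequence of pairs with $u_n(P)\subset K$ and $\|F_{A_n}\|_{L^\infty}\le M$, where $K$ and $M$ are as in Theorem \ref{ThmB}. We write $\Phi_n$ and $\cL_n$ for the associated moment maps and infinitesimal actions. Sections of $\ad(P)$ are viewed as equivariant maps $P\to\g$. The constants implicit in $O(\cdot)$ do not depend on $n$.

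\begin{Proposition}[\textbf{Rounding to an orbit}]\label{PropRound}
Let $\zeta_n\in\Omega^0(\Sigma,\ad(P))$ be uniformly bounded, and suppose $\varepsilon_n:=\|\cL_n\zeta_n\|_{L^\infty}\to0$. After passing to a subsequence, there are an adjoint orbit $\cO\subset\g$, a number $c$, and smooth sections $\xi_n$ with values in $\cO$ such that:
\begin{enumerate}
\item $\|\xi_n-\zeta_n\|_{L^\infty}\to0$, and for each $p\in P$, every element of $\g$ which commutes with $\zeta_n(p)$ also commutes with $\xi_n(p)$;
\item $\|\cL_n\xi_n\|_{L^\infty}=O(\varepsilon_n)$;
\item $\langle\Phi_n,\xi_n\rangle_{L^2}=c+O(\varepsilon_n^2)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
There are three steps.

\medskip
\textbf{Step 1:} \textit{Construction of $\xi_n$ and proof of 1 and 2.}

\medskip
Fix $p_0\in P$. We may assume that $\zeta_n(p_0)$ converges to some $\beta\in\g$. Let $\cO$ be the orbit of $\beta$ and $H\subset G$ its stabilizer. The function $\dist(\zeta_n,\cO)$ descends to $\Sigma$. It is $\varepsilon_n$-Lipschitz, as one sees along horizontal curves, so it tends to zero uniformly.

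The nearest point projection $\pi$ onto the compact submanifold $\cO$ is smooth and equivariant near $\cO$. For large $n$ put $\xi_n:=\pi(\zeta_n)$. Differentiating the equivariance gives $[\eta,\pi(\zeta)]=d\pi(\zeta)[\eta,\zeta]$, and this proves part 1. In particular, $[\xi_n,\zeta_n]=0$.

We have $d_{A_n}\xi_n=d\pi(\zeta_n)d_{A_n}\zeta_n=O(\varepsilon_n)$. It remains to estimate the invariant function $|L_{u_n}\xi_n|$. This can be done on
\[
P_n:=\xi_n^{-1}(\beta)\subset P,
\]
which is a principal $H$-bundle over $\Sigma$. On $P_n$ the element $\eta:=\zeta_n-\beta$ commutes with $\beta$ and is uniformly small. For large $n$, Lemma \ref{LemmaFix} therefore gives $\langle L_{u_n}\zeta_n,L_{u_n}\beta\rangle\ge\frac12|L_{u_n}\beta|^2$. Hence $|L_{u_n}\xi_n|\le2\varepsilon_n$.

\medskip
\textbf{Step 2:} \textit{Along a subsequence, $\langle\mu(u_n),\xi_n\rangle_{L^2}$ is constant up to $O(\varepsilon_n^2)$.}

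\medskip
On $P_n$ we have $\langle\mu(u_n),\xi_n\rangle=\langle\mu(u_n),\beta\rangle$. By Lemma \ref{LemmaFix} and Step 1, this continuous function on $\Sigma$ is everywhere within $O(\varepsilon_n^2)$ of the finite set $\Lambda$. Since $\Sigma$ is connected, for large $n$ it is within $O(\varepsilon_n^2)$ of a single element of $\Lambda$. Along a subsequence, this element does not depend on $n$.

\medskip
\textbf{Step 3:} \textit{Along a subsequence, $\langle *F_{A_n},\xi_n\rangle_{L^2}$ is constant up to $O(\varepsilon_n^2)$.}

\medskip
Split $A_n|_{P_n}=B_n+a_n$ according to $\g=\h\oplus\h^\perp$, where $\h=\ker\ad(\beta)$ is the Lie algebra of $H$. Then $B_n$ is a connection on $P_n$, and $d_{A_n}\xi_n=[a_n,\beta]$ on $P_n$. Since $\ad(\beta)$ is injective on $\h^\perp$, we get $a_n=O(\varepsilon_n)$. In the formula
\[
F_{A_n}=F_{B_n}+d_{B_n}a_n+\tfrac12[a_n\wedge a_n]
\]
the middle term takes values in $\h^\perp$. So the $\h$-component of $F_{A_n}$ is $F_{B_n}+O(\varepsilon_n^2)$. It follows that $F_{B_n}$ is uniformly bounded and that
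\[
\langle *F_{A_n},\xi_n\rangle_{L^2}=\int_\Sigma\langle F_{B_n},\beta\rangle+O(\varepsilon_n^2).
\]

The $H$-invariant linear functionals on $\h$ are spanned by the functionals $\ii\,d\chi$, where $\chi:H\to U(1)$ is a character. Indeed, a nonzero $H$-invariant element of $\h$ acts as a nonzero scalar in some irreducible representation, and the determinant of that representation detects it. Applying this to $\langle\cdot,\beta\rangle$ shows that $\int_\Sigma\langle F_{B_n},\beta\rangle$ is a fixed linear combination of finitely many Chern numbers
\[
\frac{\ii}{2\pi}\int_\Sigma d\chi_j(F_{B_n})\in\mathbb{Z}.
\]
These integers are bounded, and so they are constant along a subsequence. Steps 2 and 3 together prove part 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose the theorem fails. Then there is a sequence $(A_n,u_n)$ as above for which $\F_n:=\F(A_n,u_n)$ and $\delta_n:=\|\cL_n\Phi_n\|_{L^\infty}$ satisfy
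\begin{equation}\label{contra}
\F_n\to m,\qquad|\F_n-m|^{3/4}>n\,\delta_n .
\end{equation}
In particular $\delta_n\to0$. Apply Proposition \ref{PropRound} to $\zeta_n=\Phi_n$ to obtain $\cO$, $c$ and $\xi_n$. Put
\[
\Psi_n:=\Phi_n-\xi_n,\qquad r_n:=\|\Psi_n\|_{L^\infty}.
\]
Then $r_n\to0$ and $\|\cL_n\Psi_n\|_{L^\infty}=O(\delta_n)$.

\medskip
\textbf{Step 1:} \textit{$\F_n-m=O(r_n^2+\delta_n^2)$.}

\medskip
The norm $\|\xi_n\|_{L^2}$ depends only on $\cO$. So there is a constant $c'$ with
\[
2\F_n=\|\Psi_n\|_{L^2}^2+2\langle\Phi_n,\xi_n\rangle_{L^2}-\|\xi_n\|_{L^2}^2=\|\Psi_n\|_{L^2}^2+c'+O(\delta_n^2).
\]
Letting $n\to\infty$ shows that $c'=2m$.

\medskip
\textbf{Step 2:} \textit{Along a subsequence, $r_n^3=O(\delta_n^2)$.}

\medskip
We may assume $r_n^3>\delta_n^2$ for all large $n$. Then $\delta_n/r_n\to0$, so Proposition \ref{PropRound} applies to $\zeta_n=\Psi_n/r_n$. It gives sections $\eta_n$ with values in an orbit $\cO'$. The elements of $\cO'$ have norm one, because $\|\Psi_n/r_n\|_{L^\infty}=1$.

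The section $\xi_n$ commutes with $\Phi_n$, hence with $\Psi_n$, and hence with $\eta_n$ by part 1 of the proposition. Two commuting elements of $\g$ can be conjugated simultaneously into the Lie algebra of a fixed maximal torus. This subalgebra meets $\cO$ and $\cO'$ in finite sets. So the continuous functions $\langle\xi_n,\eta_n\rangle$ on $\Sigma$ take values in a fixed finite set. Along a subsequence they all equal the same constant.

Subtracting $\langle\xi_n,\eta_n\rangle_{L^2}$ from $\langle\Phi_n,\eta_n\rangle_{L^2}$ and using part 3 of the proposition, we obtain
\[
\langle\Psi_n,\eta_n\rangle_{L^2}=c''+O(\delta_n^2/r_n^2)
\]
for some constant $c''$. Since $\Psi_n/r_n-\eta_n\to0$ uniformly, the left hand side equals $r_n(\operatorname{vol}(\Sigma)+o(1))$. Letting $n\to\infty$ shows that $c''=0$. Thus $r_n=O(\delta_n^2/r_n^2)$, as claimed.

\medskip
The two steps give $\F_n-m=O(\delta_n^{4/3})$ along a subsequence. This contradicts (\ref{contra}).
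\end{proof}

\subsection{Uniform regularity}\label{SecReg}

From now on assume \textbf{(B)} and \textbf{(C)}, and fix a solution of (\ref{flow}) on $[0,\infty)$. Hypothesis \textbf{(B)} enters only through the following rescaling argument.

\begin{Lemma}\label{LemmaBubble}
The section $w$ is bounded on $[0,\infty)\times\Sigma$.
\end{Lemma}

\begin{proof}
Otherwise there are times $t_n$ and a convergent sequence $z_n\in\Sigma$ with
\[
R_n:=\max_\Sigma|w(t_n)|=|w(t_n,z_n)|\to\infty .
\]
In a fixed holomorphic chart, pull back $(A(t_n),u(t_n))$ under $s\mapsto z_n+s/R_n$. Trivialize $P$ by parallel transport along the rays from $s=0$. This gives holomorphic pairs $(A_n,u_n)$ on discs which exhaust $\mathbb{C}$, and $u_n$ takes values in $K$. Lemma \ref{LemmaC0} gives $|F_{A_n}|\le CR_n^{-2}$. In our radial gauge, this implies $|A_n(s)|\le C|s|R_n^{-2}$.

Write $s=s_1+\ii s_2$ and $d_{A_n}u_n=v_n\,ds_1+Jv_n\,ds_2$. Then
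\[
|v_n|\le C,\qquad|v_n(0)|\ge1/C,\qquad\int|v_n|^2\le C,
\]
where the last bound holds because $\YMH$ is nonincreasing. So $du_n$ is locally uniformly bounded, and a subsequence of $u_n$ converges locally uniformly. Equation (\ref{dw}) reads
\[
\nabla_1v_n+J\nabla_2v_n=-JL_{u_n}F_{A_n}(\partial_1,\partial_2).
\]
Hence, in holomorphic charts of $X$, both $v_n$ and $\bar\partial v_n$ are locally uniformly bounded. By the Cauchy--Pompeiu formula, the $v_n$ are locally equicontinuous. Since $A_n\to0$ locally uniformly, a further subsequence of $u_n$ converges in $C^1_{loc}$.

The limit is a nonconstant holomorphic map $\mathbb{C}\to X$ with finite energy and image in $K$. A holomorphic map $\mathbb{C}\to X$ with finite energy and relatively compact image extends holomorphically to $\mathbb{C}P^1$, by removal of singularities \cite[Theorem 4.1.2]{MS}. This contradicts \textbf{(B)}.
\end{proof}

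\begin{Lemma}\label{LemmaInterp}
For every $k\ge0$ and $\theta\in(0,1)$ there is a constant $C$ such that $\|V\|_k\le C\|V\|_{L^2}^{1-\theta}$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{LemmaBubble} and \ref{LemmaHigher}, each $b_j:=\|\nabla^jV\|_{L^2}$ is bounded in $t$. Integration by parts gives $b_j^2\le\sqrt2\,b_{j-1}b_{j+1}$. By induction,
\[
b_j\le C\,b_0^{1-j/N}b_N^{j/N}\qquad(0\le j\le N).
\]
Kato's inequality $|d|\sigma||\le|\nabla\sigma|$ and the scalar embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset C^0$ show that $\|V\|_k\le C(b_0+\dots+b_{k+2})$. Here $C$ does not depend on the connection. Now take $N\ge(k+2)/\theta$.
\end{proof}

\subsection{The convergence theorem}\label{SecConv}

What remains is the classical length estimate of {\L}ojasiewicz.

\begin{proof}[Proof of the second part of Theorem \ref{ThmA}]
Let $m:=\lim_{t\to\infty}\F(A(t),u(t))$ and $E(t):=\F(A(t),u(t))-m$. Then $E\ge0$ and $\dot E=-\|V\|_{L^2}^2$. If $E$ vanishes at some time, the solution is stationary from then on and there is nothing to prove. So assume $E>0$.

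Fix $k\ge0$ and $\theta\in(0,\frac17)$, and put $\gamma:=3/(4-4\theta)$. Then $\gamma>\frac12$ and $\gamma(1+\theta)<1$. By Lemma \ref{LemmaC0}, Theorem \ref{ThmB} applies for all large $t$. Together with Lemma \ref{LemmaInterp} it gives $E^{3/4}\le C\|V\|_{L^2}^{1-\theta}$, that is,
\begin{equation}\label{L2Loj}
E^\gamma\le C\|V\|_{L^2}.
\end{equation}
Thus $\dot E\le-E^{2\gamma}/C$, and so $E(t)\le Ct^{-1/(2\gamma-1)}$ for large $t$. Using Lemma \ref{LemmaInterp} and (\ref{L2Loj}) once more, we find
\[
\|V\|_k\le C\,\frac{\|V\|_{L^2}^2}{\|V\|_{L^2}^{1+\theta}}\le-C\,\dot E\,E^{-\gamma(1+\theta)} .
\]
Integrating gives, for large $t$,
\[
\int_t^\infty\|V\|_k\,ds\le CE(t)^{1-\gamma(1+\theta)}\le Ct^{-\epsilon},\qquad
\epsilon:=\frac{1-\gamma(1+\theta)}{2\gamma-1}=\frac{1-7\theta}{2+4\theta}.
\]
As $\theta$ ranges over $(0,\frac17)$, the exponent $\epsilon$ takes every value in $(0,\frac12)$.

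By Lemmas \ref{LemmaBubble} and \ref{LemmaLimit}, the solution converges in every $C^k$, at the rate $t^{-\epsilon}$, to a smooth pair $(A_\infty,u_\infty)\in\cH(P,X)$. The function $\|\grad\F\|_{L^\infty}$ is integrable along the flow and converges to its value at the limit. So the limit is a critical point of $\F$, and hence of $\YMH$.

Finally, the injectivity radius of $X$ is bounded below along the compact set $u_\infty(P)$. For large $t$, the section $\exp_{u_\infty}^{-1}u(t)$ is therefore the composition of $u(t)$ with a fixed smooth map which vanishes on the image of $u_\infty$. Its $C^k$-norm is at most $C\|u(t)-u_\infty\|_{C^k}$. This proves (\ref{rate}).
\end{proof}

\end{document}
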